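# Exact Transitions and Noise-Induced Synchronization in Kuramoto–Sakaguchi Networks with Higher-Order Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can independent noise create synchrony in a frustrated oscillator network with three-body interactions, or does it only erode it? We study globally coupled Kuramoto–Sakaguchi oscillators with Lorentzian frequencies, 1-simplex and 2-simplex coupling, and Gaussian noise. Singh, Kori and Meena recently analyzed this model with the Ott–Antonsen closure, which is approximate in the presence of noise. We keep all Fourier modes and determine every rotating wave of the thermodynamic limit. We then prove that noise creates stable synchronized states near phase lag $\pi/2$, where the closure and the noiseless model have no synchronized wave. These states occur for every frequency width and every noise strength $D>0$, provided the couplings are strong enough. Their order parameter can be arbitrarily close to one, and they lose stability through a Hopf bifurcation. We also obtain the exact tricritical coupling. For phase lag $0<\beta<\pi/2$, we show that the backward transition lies strictly above the Ott–Antonsen value. The gap tends to $D\sin^2\beta/\cos^3\beta$ for strong 2-simplex coupling.

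## I. Introduction

Collective rhythms in biological and engineered populations are commonly modeled by the Kuramoto model and its frustrated and noisy extensions [1,2]. For Lorentzian frequencies and no noise, the Ott–Antonsen (OA) ansatz reduces the dynamics to one equation [3]. This reduction showed that three-body interactions produce abrupt transitions [4] and that a phase lag weakens them [5].

Gaussian noise destroys the invariance of the OA manifold, and circular cumulants provide approximate corrections [6,7]. Noisy higher-order models without phase lag have been studied for identical oscillators [8], and for heterogeneous ones through closures [9,10]. Recent work on noise combined with phase lag treats pairwise coupling [11]. Uncorrelated noise is known to enhance coherence in some other oscillator systems [12].

Singh, Kori and Meena [13] combined heterogeneity, frustration, noise and 2-simplex coupling. From the OA closure they obtained a forward critical point, a backward saddle-node point and a hysteresis width, and they concluded that noise suppresses coherence. Their simulated widths fall below the prediction, which they attribute to noise-induced switching.

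In this work, we treat the same model without a closure. The OA ansatz locks the phase of the second order parameter to twice that of the first. Noise releases this constraint, and the 2-simplex term feeds the mismatch back into the coupling. The feedback moves the transition points, and it also sustains a stable synchronized state that, to our knowledge, has not been reported.

Section II introduces the model. Section III gives the fixed points, their stability and the bifurcations, and Section IV concludes. The longer proofs are in the Supplementary Material, which follows the main text.

## II. Model description

The phases obey

$$\dot\theta_i=\omega_i+\frac{k_1}{N}\sum_j\sin(\theta_j-\theta_i-\beta)+\frac{k_2}{N^2}\sum_{j,l}\sin(2\theta_j-\theta_l-\theta_i-\beta)+\xi_i(t),\tag{1}$$

with $\langle\xi_i(t)\xi_j(t')\rangle=2D\delta_{ij}\delta(t-t')$. The frequencies are Lorentzian with half-width $\Delta\ge0$, centered at zero in a rotating frame. Unless stated otherwise, $D>0$. By reflection and the symmetry $(k_1,k_2,\beta)\to(-k_1,-k_2,\beta+\pi)$, we may take $k_2>0$ and $0\le\beta\le\pi$.

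Let $\gamma_n=\Delta+nD$, $z_n=\langle e^{in\theta}\rangle$ and $R=|z_1|$. The amplitude equation of Ref. [13] is

$$\dot R=-\gamma_1R+\tfrac12\cos\beta\,(k_1+k_2R^2)(1-R^2)R.\tag{2}$$

For $\cos\beta>0$, it gives the forward point $k_{1c}=2\gamma_1/\cos\beta$. For $k_2>k_{1c}$, it gives the backward point $k_1^{\rm OA}=-k_2+2\sqrt{k_2k_{1c}}$.

We work instead with the full hierarchy for $N\to\infty$,

$$\dot z_n=-n\gamma_nz_n+\frac n2\,(hz_{n-1}-\bar hz_{n+1}),\qquad h=e^{-i\beta}(k_1z_1+k_2z_2\bar z_1),\tag{3}$$

where $z_0=1$. It is exact when the initial phases are independent of the frequencies [7,10].

To remove the global phase, write $z_n=w_ne^{in\psi}$ with $w_1=R>0$, and set

$$s=w_2,\qquad y=h/z_1=e^{-i\beta}(k_1+k_2s).$$

Thus $y$ is an effective complex pairwise coupling. Equation (3) becomes

$$\dot w_n=-n(\gamma_n+i\dot\psi)w_n+\frac{nR}2\,(yw_{n-1}-\bar yw_{n+1}),\qquad \dot\psi=\tfrac12\operatorname{Im}(y-\bar ys).\tag{4}$$

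A *rotating wave* is a fixed point of Eq. (4), with frequency $\Omega=\dot\psi$. We call it *lagging* if $\Omega<0$ and *leading* if $\Omega>0$.

*Stable* means exponentially stable under Eq. (4) against perturbations of all modes, in the norm $(\sum n^2|\delta w_n|^2)^{1/2}$. Each linearization equals $-\operatorname{diag}(n\gamma_n)$ plus lower-order terms. It is therefore sectorial on $\ell^2$ with compact resolvent, and a spectrum in $\operatorname{Re}\lambda<0$ implies stability [14].

## III. Analytical results

### Fixed points

Consider a wave with field amplitude $a=|h|>0$. In the frame where $h$ is real, its moments satisfy

$$(\gamma_n+i\Omega)m_n=\frac a2(m_{n-1}-m_{n+1}),\qquad m_0=1.$$

This is the Bessel recurrence familiar from noisy phase locking [15]. Put

$$x=a/D,\qquad \mu=\sigma+i\tau=(\gamma_1+i\Omega)/D,\qquad u=xI_\mu'(x)/I_\mu(x).$$

The only bounded solution is $m_n=I_{\mu+n-1}(x)/I_{\mu-1}(x)$. Since $y=a/m_1$ and $s=m_2\bar m_1/m_1$, we obtain

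$$y=D(u+\mu),\qquad R=\frac a{|y|},\qquad s=R^2T,\qquad T=\frac{I_{\mu-1}I_{\mu+1}}{I_\mu^2}=\frac{u^2-\mu^2}{x^2}.\tag{5}$$

The OA closure amounts to setting $T=1$.

The $m_n$ are moments of a probability law, so $|I_\mu/I_{\mu-1}|\le1$ whenever $\operatorname{Re}\mu\ge1$. Applying this to $\mu$ and $\mu+1$ gives

$$|s|\le R\le1,\qquad |u-\mu|\le x.\tag{6}$$

**Lemma 1.** *At fixed $\Omega$, $\operatorname{Re}y$ increases from $2\gamma_1$ to $\infty$, with positive derivative, as $a$ increases from $0$ to $\infty$. Both $\operatorname{Im}y$ and $\operatorname{Im}s$ have the sign of $\Omega$. If $\Omega=0$, then $T<1$.*

*Proof.* The product formula [16, Eq. 10.31.3] gives $|I_\mu(x)|^2=\sum_{j\ge0}c_jx^{2(\sigma+j)}$ with all $c_j>0$. Let $\langle\cdot\rangle$ denote the average over $\kappa=\sigma+j$ with weights proportional to these terms. Then

$$\operatorname{Re}u=\langle\kappa\rangle,\qquad x\,\partial_x\langle\kappa\rangle=2\operatorname{Var}\kappa>0.$$

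The mean $\langle\kappa\rangle$ runs from $\sigma$ to $\infty$, which proves the first claim.

Bessel's equation gives $x\partial_x\operatorname{Im}(\bar I_\mu xI_\mu')=2\sigma\tau|I_\mu|^2$. Integrating term by term, we find

$$\operatorname{Im}u=\sigma\tau\langle\kappa^{-1}\rangle,\qquad \operatorname{Im}T=\frac{2\sigma\tau}{x^2}\left(\langle\kappa\rangle\langle\kappa^{-1}\rangle-1\right).$$

The bracket is positive by the Cauchy–Schwarz inequality, which proves the second claim.

Finally, $u$ obeys the Riccati equation $xu'=x^2+\mu^2-u^2$. Hence $1-T=u'/x$, which is positive when $\Omega=0$. ∎

For a wave, the $n=1$ equation reads

$$2(\gamma_1+i\Omega)=y-\bar ys.\tag{7}$$

Substituting $k_2s=e^{i\beta}y-k_1$ and taking the real part gives

$$(k_1+k_2)\operatorname{Re}y=|y|^2\cos\beta+2k_2\gamma_1.\tag{8}$$

**Theorem 1.** *(a) Rotating waves correspond one-to-one to pairs $(a,\Omega)$ with $a>0$ that satisfy $e^{i\beta}y=k_1+k_2s$. For $0<\beta<\pi$, they are exactly the points of the surface*

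$$k_2=\frac{\operatorname{Im}(e^{i\beta}y)}{\operatorname{Im}s},\qquad k_1=\operatorname{Re}(e^{i\beta}y)-k_2\operatorname{Re}s,\qquad\Omega\ne0.\tag{9}$$

*(b) Let $\beta=\pi/2$ and $p=-k_1/k_2$. Waves can exist only if $0<p<1$. For such $p$, put*

$$y_0=\frac{2\gamma_1}{1-p},\qquad k_*(p)=\inf_{\Omega>0}\frac{y_0}{\operatorname{Im}s},$$

*where $a$ is determined by $\operatorname{Re}y=y_0$. Waves exist for every $k_2>k_*(p)$ and for no $k_2<k_*(p)$.*

*Proof.* Part (a) restates the definition of $y$. If $\Omega=0$, then $y>0$ and $s$ is real, which forces $\sin\beta=0$.

For (b), Eq. (8) gives $\operatorname{Re}y=y_0$. Lemma 1 then requires $0<p<1$ and determines $a$ uniquely from $\Omega$. Equation (9) gives $k_2=y_0/\operatorname{Im}s$, so $\Omega>0$.

Conversely, each $\Omega>0$ yields a wave with this value of $k_2$, and Eq. (8) forces $k_1=-pk_2$. The value of $k_2$ is continuous in $\Omega$ and diverges as $\Omega\downarrow0$. Its range is therefore a half-line. ∎

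At $\beta=\pi/2$, Eq. (2) predicts that $R$ decays for all couplings. The waves in (b) exist because $\operatorname{Re}y=k_2\operatorname{Im}s$ there, and noise allows $\operatorname{Im}s$ to be nonzero.

### Stability of fixed points

Fix $0<p<1$ and put $\nu=\Delta/D$. At $\Omega=0$, Eq. (7) gives $s=1-2\gamma_1/y$. By Lemma 1, there is a unique $x_0>0$ with

$$\frac{I_{\nu+2}(x_0)}{I_\nu(x_0)}=p,\qquad\text{and}\qquad R_0:=\frac{I_{\nu+1}(x_0)}{I_\nu(x_0)}>\sqrt p.$$

This state has $y=y_0$.

We now regard $y$ in Eq. (4) as an external input, and identify $\mathbb C$ with $\mathbb R^2$. Let $\mathcal A$ and $\mathcal B$ be the derivatives of the right-hand side with respect to $w$ and $y$. Let $C\,\delta w=\delta s$. The response of $s$ to $y$ is the $2\times2$ matrix

$$G(\lambda)=C(\lambda-\mathcal A)^{-1}\mathcal B.$$

**Lemma 2.** *At the state above, the spectrum of $\mathcal A$ lies in $\operatorname{Re}\lambda<0$, and $G=\operatorname{diag}(G_+,G_-)$. Moreover, $\operatorname{Re}G_\pm(\lambda)>0$ for $\operatorname{Re}\lambda\ge0$. As $|\lambda|\to\infty$ in this half-plane,*

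$$G_\pm(\lambda)=\frac{M_\pm}\lambda\Big(1-\frac{\alpha_\pm}\lambda+O(\lambda^{-2})\Big),\qquad M_\pm>0,\quad\alpha_\pm>0.$$

The constants are given in Eq. (S6), and they satisfy $M_++M_-=2R_0^2-p-p^2$.

For $\Delta=0$, the pairwise model obeys detailed balance and its linearization is self-adjoint [17]. For $\Delta>0$, the phases do not obey detailed balance. The proof in Sec. S1 recovers a symmetric structure by representing the $m_n$ as moments of a Gibbs measure on the unit disc.

**Theorem 2 (noise-induced synchronization).** *Fix $\Delta\ge0$, $D>0$ and $0<p<1$, and let $k_1=-pk_2$. Define*

$$K_H=\frac{y_0+\alpha_++\alpha_-}{2R_0^2-p-p^2}>\gamma_1.\tag{10}$$

*(a) For all sufficiently large $k_2$ and every $\beta\in[0,\pi]$, there is a rotating wave with $R=R_0+O(1/k_2)$.*

*(b) Given $\eta>0$, for all sufficiently large $k_2$ this wave is stable whenever $k_2\cos\beta\le K_H-\eta$.*

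*(c) As $k_2\cos\beta$ increases, the wave loses stability in a Hopf bifurcation at $k_2\cos\beta=K_H+o(1)$. The Hopf frequency is asymptotic to $k_2\sqrt{M_+M_-}$.*

The proof is in Sec. S2. Near $\beta=\pi/2$, these waves are leading.

To see that noise is responsible for them, take $\Delta>0$ and $|k_2\cos\beta|\le\Delta$. At $D=0$, the bounded solution of the recurrence is geometric, so every wave must satisfy

$$k_2\cos\beta\,(R^2-p)(1-R^2)=2\Delta.$$

This is impossible, because the left side is smaller than $\Delta$ in modulus. Equation (2) likewise predicts $R\to0$ for every $D$.

Yet for any $D>0$ and large $k_2$, Theorem 2 gives a stable wave with $R>\sqrt p$ throughout this window. Taking $p$ close to one makes the synchrony nearly complete.

### A low-dimensional limit

A second regime gives an explicit threshold. Fix $k_1$ and $\beta$, put $\varepsilon=1/k_2$, and rescale $w_n=\varepsilon^{n/2}\hat w_n$. In Eq. (4), the coupling of mode $n$ to mode $n+1$ then carries a factor $\varepsilon$.

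At $\varepsilon=0$, the variables $P=k_2R^2$ and $W=k_2s$ obey the closed three-dimensional system

$$\dot P=P(\operatorname{Re}y-2\gamma_1),\qquad \dot W=-(2\gamma_2+i\operatorname{Im}y)W+Py,\qquad y=e^{-i\beta}(k_1+W).\tag{11}$$

**Proposition 3.** *For each $k_1<-4\gamma_1\gamma_2/D$, there is an interval of $\beta$ around $\pi/2$, independent of $k_2$, on which a stable leading wave exists for all large $k_2$. Its amplitude is of order $k_2^{-1/2}$. At $\beta=\pi/2$, Eq. (11) has no fixed point with $P>0$ if $k_1>-4\gamma_1\gamma_2/D$.*

*Proof.* At $\beta=\pi/2$, write $y=X+iY$. Then

$$\dot X=-2\gamma_2X+Y(Y+k_1+P),\qquad \dot Y=-2\gamma_2(Y+k_1)-X(Y+P),\qquad\dot P=P(X-2\gamma_1).$$

The fixed points with $P>0$ have $X=2\gamma_1$, $Y=2\Omega>0$, and

$$k_1=-\frac{2\gamma_2(\gamma_1^2+\Omega^2)}{D\Omega},\qquad P=\frac{2\gamma_1(\gamma_2^2+\Omega^2)}{D\Omega}.$$

Hence $k_1\le-4\gamma_1\gamma_2/D$. When the inequality is strict, exactly one root satisfies $\Omega<\gamma_1$.

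The characteristic polynomial is $\lambda^3+c_1\lambda^2+c_2\lambda+c_3$, where

$$c_1=2\gamma_1+4\gamma_2,\qquad c_2=4\gamma_2^2+8\gamma_1\gamma_2+4\Omega^2+\frac{2\gamma_1\gamma_2P}\Omega,\qquad c_3=\frac{4\gamma_2P(\gamma_1^2-\Omega^2)}\Omega.$$

We have $c_1c_2>4\gamma_1^2\gamma_2P/\Omega>c_3$. By the Routh–Hurwitz criterion, the root with $\Omega<\gamma_1$ is stable.

At $\varepsilon=0$, the modes $n\ge3$ are triangular, with eigenvalues of real part $-n\gamma_n$. The rescaled equation is smooth in $(\varepsilon,\beta)$, so the fixed point and its stability persist nearby. Eigenvectors decay faster than exponentially in $n$, so the rescaling does not change the spectrum. ∎

For $\Delta=1/2$, the threshold is $k_1=-12$ at $D=1/2$ and $k_1=-15$ at $D=1$. These large-$k_2$ values lie near the edge of the range $|k_1|\le15$ scanned in Ref. [13].

### Bifurcation

We return to $0<\beta<\pi/2$. Every wave predicted by Eq. (2) is then lagging. Define the backward point and the hysteresis width by

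$$k_1^b=\inf\{k_1:\text{a lagging wave exists}\},\qquad\Delta k=k_{1c}-k_1^b.$$

Equation (9) expresses $k_1^b$ as a constrained minimum over $(a,\Omega)$.

**Theorem 4.** *(a) Incoherence loses stability at $k_1=k_{1c}$. The bifurcating branch is lagging and satisfies*

$$k_1-k_{1c}=\frac{\gamma_1\left[k_{1c}\gamma_2-k_2(\Delta+2D\cos^2\beta)\right]}{\gamma_2^2\cos^2\beta+\gamma_1^2\sin^2\beta}\,R^2+O(R^4).\tag{12}$$

*The onset is therefore supercritical for $k_2<k_2^*$ and subcritical for $k_2>k_2^*$, where*

$$k_2^*=k_{1c}\,\frac{\Delta+2D}{\Delta+2D\cos^2\beta}.\tag{13}$$

*(b) If $k_2\le k_{1c}$, then $\Delta k=0$. If $k_2>k_{1c}$, then $k_1^b>k_1^{\rm OA}$. Whenever $\Delta k>0$, the infimum is attained by a wave with a zero eigenvalue.*

*(c) As $k_2\to\infty$,*

$$\Delta k=\left(\sqrt{k_2}-\sqrt{k_{1c}}\right)^2-\frac{D\sin^2\beta}{\cos^3\beta}+o(1).\tag{14}$$

*Proof.* (a) The eigenvalues of incoherence are $-\gamma_1+k_1e^{\pm i\beta}/2$ and $-n\gamma_n$ for $n\ge2$. This gives $k_{1c}$.

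The equation $e^{i\beta}y=k_1+k_2s$ is smooth in $(a^2,\Omega,k_1)$. At $a=0$, it has the nondegenerate solution $\Omega=-\gamma_1\tan\beta$, $k_1=k_{1c}$, from which the branch emerges. At that point,

$$T=T_0=\frac{\gamma_1+i\Omega}{\gamma_2+i\Omega}=\frac{\gamma_1e^{-i\beta}}{\gamma_2\cos\beta-i\gamma_1\sin\beta}.$$

The real part of Eq. (7) is

$$2\gamma_1=k_1\cos\beta+R^2\operatorname{Re}\left[(k_2e^{-i\beta}-k_1e^{i\beta})T_0\right]+O(R^4).$$

Inserting $T_0$ gives Eq. (12).

(b) For a lagging wave, Lemma 1 gives $\varphi=\arg y\in(-\pi/2,0)$ and

$$|y|\sin(\beta+\varphi)=k_2\operatorname{Im}s<0.\tag{15}$$

Hence $\varphi<-\beta$, and Eq. (8) becomes

$$k_1+k_2=\frac{\cos\beta}{\cos\varphi}\Big(|y|+\frac{k_2k_{1c}}{|y|}\Big)>|y|+\frac{k_2k_{1c}}{|y|}.\tag{16}$$

Every lagging wave thus has $k_1>k_1^{\rm OA}$. We also have $|y|>2\gamma_1/\cos\varphi>k_{1c}$. If $k_2\le k_{1c}$, Eq. (16) therefore gives $k_1>k_{1c}$, and (a) yields $\Delta k=0$.

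Suppose $k_1^b<k_{1c}$. Along a minimizing sequence, $|y|$ is bounded by Eq. (16). Then $a$ and $\Omega$ are bounded by Eqs. (5)–(7). A limit point cannot have $a=0$, which forces $k_1=k_{1c}$. It cannot have $\Omega=0$, which forces $\sin\beta=0$.

The infimum is therefore attained, and $k_1^b>k_1^{\rm OA}$. The minimizing wave has a zero eigenvalue, since otherwise it would continue to smaller $k_1$.

In the remaining case $k_1^b=k_{1c}$, the inequality follows from $k_{1c}-k_1^{\rm OA}=(\sqrt{k_2}-\sqrt{k_{1c}})^2>0$.

Part (c) is proved in Sec. S3. ∎

Equation (2) places the tricritical point at $k_2=k_{1c}$. For $\Delta=1/2$, $D=1$ and $\beta=\pi/3$, that value is $6$, whereas Eq. (13) gives $15$. The case $k_2=10$ studied in Ref. [13] therefore has a continuous onset.

At $\beta=0$, the waves with $\Omega=0$ satisfy $k_1+k_2=y+k_2k_{1c}/y$, so their fold is exactly at $k_1^{\rm OA}$. The correction in Eq. (14) requires both noise and frustration.

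This correction is present at $N=\infty$, where no Kramers switching of the order parameter occurs. It has the sign of the discrepancy reported in Fig. 7 of Ref. [13], and it grows with $D$ and $\beta$ as that discrepancy does. Switching at finite $N$ may add to it.

## IV. Conclusion

We have determined all rotating waves of the noisy Kuramoto–Sakaguchi model with 2-simplex interactions. The forward point of the OA closure is exact. With noise and frustration, its tricritical point and backward point are not, and we have given their replacements.

Noise acts in two opposite ways. It narrows the hysteresis window of the lagging waves. It also creates stable leading waves, with arbitrarily high coherence, at parameters where the noiseless population has no synchronized wave.

The stability results concern the hierarchy (3) and sufficiently strong coupling. We have not proved stability of the lagging branch away from onset, and we have not determined the direction of the Hopf bifurcation. No simulations were performed.

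## Supplementary Material

### S1. Proof of Lemma 2

In this section, $x=x_0$, $a=Dx_0=R_0y_0$, and $m_n=I_{\nu+n}(x)/I_\nu(x)$.

**A Gibbs measure on the disc.** Let $\mathbb E$ denote the average with respect to the probability measure

$$\pi(d\zeta)\propto e^{x\operatorname{Re}\zeta}(1-|\zeta|^2)^{\nu-1}d^2\zeta,\qquad|\zeta|<1.$$

For $\nu=0$, use the limiting measure $e^{x\cos\theta}d\theta$ on the unit circle. For integer $\nu$ and $x=0$, $\pi$ is the law of one entry of a Haar unitary matrix of size $\nu+1$.

The vector field $V=\partial_{\bar\zeta}-\zeta^2\partial_\zeta$ has divergence $-2\zeta$. It satisfies

$$V(1-|\zeta|^2)=-\zeta(1-|\zeta|^2),\qquad V\operatorname{Re}\zeta=\tfrac12(1-\zeta^2).$$

It is tangent to the circle, so integration by parts produces no boundary term. For smooth $\Phi$,

$$\mathbb E\left[DV\Phi+\left(\tfrac a2(1-\zeta^2)-\gamma_1\zeta\right)\Phi\right]=0.\tag{S1}$$

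The case $\nu=0$ follows by taking the limit.

For holomorphic $g$, define

$$Lg=\left(\tfrac a2(1-\zeta^2)-\gamma_1\zeta\right)g'-D\zeta^2g''.$$

Then $L\zeta^n=-n\gamma_n\zeta^n+\frac{na}2(\zeta^{n-1}-\zeta^{n+1})$, which matches Eq. (3) at the fixed field $h=a$.

Taking $\Phi=vg'$ in Eq. (S1), with $v$ smooth, gives

$$\mathbb E[v\,Lg]=-D\,\mathbb E[g'\,Vv].\tag{S2}$$

With $v=1$, the bounded sequence $\mathbb E\zeta^n$ satisfies the stationary recurrence. Hence $\mathbb E\zeta^n=m_n$.

**Symmetric forms.** Consider power series modulo constants, with real coefficients that decay faster than any power of $n$. Define

$$\langle f,g\rangle_+=\operatorname{Cov}(\operatorname{Re}f,\operatorname{Re}g),\qquad\langle f,g\rangle_-=\operatorname{Cov}(\operatorname{Im}f,\operatorname{Im}g).$$

Taking $v=\operatorname{Re}f$ and $v=\operatorname{Im}f$ in Eq. (S2) gives

$$\mathcal E_\pm(f,g):=-\langle f,Lg\rangle_\pm=\frac D2\operatorname{Re}\mathbb E\left[\overline{f'}g'\mp\zeta^2f'g'\right].\tag{S3}$$

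These forms are symmetric. They are positive definite for $\nu>0$ because $|\zeta|<1$. For $\nu=0$, they are the Dirichlet forms of $\operatorname{Re}f$ and $\operatorname{Im}f$ on the circle, and are again positive definite.

We extend all forms to complex coefficients, antilinearly in the first argument.

**Linearization.** Linearize Eq. (3) with $h=yz_1$, so that $\delta h=y_0\delta z_1+R_0\delta y$. Real parts ($+$) and imaginary parts ($-$) decouple.

In either sector, write $[f]=\sum_{n\ge1}f_n\,\delta z_n$. The forcing of $[f]$ is

$$\tfrac12\,\mathbb E[(1\mp\zeta^2)f']\,\delta h=D^{-1}\mathcal E(\zeta,f)\,\delta h.$$

Therefore

$$\frac d{dt}[f]=-[\Lambda f]+\frac{R_0}D\mathcal E(\zeta,f)\,\delta y,\qquad\Lambda f=-Lf-\frac{y_0}D\mathcal E(\zeta,f)\,\zeta.\tag{S4}$$

On $\ell^2$, the operator $\Lambda$ is $\operatorname{diag}(n\gamma_n)$ plus lower-order terms. Iterating the eigenvalue or resolvent equation shows that its generalized eigenvectors decay faster than any power. The same holds for its resolvent applied to such sequences. The forms above therefore apply to all vectors used below.

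From Eq. (S3),

$$\mathcal E(g,\Lambda f)=\langle Lg,Lf\rangle-\frac{y_0}D\langle Lg,\zeta\rangle\langle\zeta,Lf\rangle.\tag{S5}$$

Thus $\Lambda$ is symmetric with respect to $\mathcal E$. Its eigenvalues are real and have no Jordan blocks.

In the $+$ sector,

$$\langle\zeta,\zeta\rangle_+=\frac{dm_1}{dx}<\frac{m_1}x=\frac D{y_0},$$

because $y=Dx/m_1$ has positive derivative by Lemma 1. In the $-$ sector, integration by parts in the polar angle gives

$$\langle\zeta,\zeta\rangle_-=\frac{m_1}x=\frac D{y_0}.$$

By Eq. (S5) and the Cauchy–Schwarz inequality, $\Lambda_+>0$ and $\Lambda_-\ge0$. A null vector of $\Lambda_-$ must satisfy $Lf\propto\zeta$. Since $L$ is injective modulo constants, the kernel is at most one-dimensional.

This zero eigenvalue is the one due to rotation, and Eq. (4) removes it. Hence the spectrum of $\mathcal A$ lies in $\operatorname{Re}\lambda<0$.

**Response.** Using $\mathcal E_\pm(\zeta,\zeta)=D(1\mp p)/2$ and $2\gamma_1=y_0(1-p)$, we find

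$$\Lambda_+\zeta=\frac a2\zeta^2,\qquad\Lambda_-\zeta=\frac a2\Big(\zeta^2-\frac{2p}{R_0}\zeta\Big).$$

Since $s=z_2e^{-2i\psi}$, these formulas give $\delta s=(2/a)[\Lambda\zeta]$ in both sectors. Equation (S4) then yields

$$G_\pm(\lambda)=\frac2{Dy_0}\,\mathcal E\left(\zeta,(\lambda+\Lambda)^{-1}\Lambda\zeta\right).$$

Let $\tilde\zeta$ be the $\mathcal E$-orthogonal projection of $\zeta$ off $\ker\Lambda$. Replacing $\zeta$ by $\tilde\zeta$ does not change $G_\pm$. For $\operatorname{Re}\lambda\ge0$, solve $(\lambda+\Lambda)f=\tilde\zeta$. Then

$$\frac{Dy_0}2G_\pm(\lambda)=\mathcal E(\tilde\zeta,\Lambda f)=\bar\lambda\,\mathcal E(f,\Lambda f)+\mathcal E(\Lambda f,\Lambda f).$$

The real part is positive, because $\Lambda f=0$ would imply $\Lambda\zeta=0$.

Expanding at large $\lambda$ gives

$$M_\pm=\frac{2\,\mathcal E_\pm(\zeta,\Lambda\zeta)}{Dy_0},\qquad\alpha_\pm=\frac{\mathcal E_\pm(\Lambda\zeta,\Lambda\zeta)}{\mathcal E_\pm(\zeta,\Lambda\zeta)}.\tag{S6}$$

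These are positive because $\Lambda\ge0$ and $\Lambda\zeta\ne0$. Equation (S3) gives

$$M_+=R_0^2-R_0m_3,\qquad M_-=R_0^2+R_0m_3-p-p^2.$$

This completes the proof. ∎

### S2. Proof of Theorem 2

The bound in Eq. (10) follows from $M_++M_-<2$ and $y_0>2\gamma_1$. Put $\varepsilon=1/k_2$.

**(a)** By Lemma 2, the fixed point of Eq. (4) with prescribed $y$ depends smoothly on $y$ near $y_0$. Moreover, $ds/dy=G(0)$ is invertible there. The self-consistency condition is

$$s(y)=p+\varepsilon e^{i\beta}y.$$

The implicit function theorem gives a solution $y=y_0+O(\varepsilon)$, smooth in $(\varepsilon,\beta)$ and uniform in $\beta$.

**(b)** Let $J$ denote multiplication by $e^{-i\beta}$. The linearization at this wave is $\mathcal A_\varepsilon+k_2\mathcal B_\varepsilon JC$.

For small $\varepsilon$, the resolvent of $\mathcal A_\varepsilon$ is uniformly $O((1+|\lambda|)^{-1})$ in $\operatorname{Re}\lambda\ge0$. The eigenvalues in this half-plane are therefore the roots of

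$$\det\left(\varepsilon I-G_\varepsilon(\lambda)J\right)=0.\tag{S7}$$

The columns of $\mathcal B_\varepsilon$ decay faster than exponentially. Hence, uniformly for large $|\lambda|$,

$$G_\varepsilon(\lambda)=\left(I-\frac{N_\varepsilon}\lambda+O(\lambda^{-2})\right)\frac{M_\varepsilon}\lambda.$$

The matrices $M_\varepsilon=C\mathcal B_\varepsilon$ and $N_\varepsilon$ are real. As $\varepsilon\to0$, they tend to $M_0=\operatorname{diag}(M_+,M_-)$ and $\operatorname{diag}(\alpha_+,\alpha_-)$.

Suppose (b) fails. Then there is a sequence with $k_2\to\infty$ and $k_2\cos\beta\le K_H-\eta$, along which Eq. (S7) has a root with $\operatorname{Re}\lambda\ge0$. We may assume that $\beta\to\beta_\infty$, where $\cos\beta_\infty\le0$.

A bounded subsequence of roots would give $G_+G_-=0$ at a point of the closed right half-plane. This contradicts Lemma 2, so $|\lambda|\to\infty$. Consequently, $\lambda$ is an eigenvalue of $Q+O(1/|\lambda|)$, where

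$$Q=k_2M_\varepsilon J-N_\varepsilon.$$

The matrix $Q/k_2$ tends to $M_0J$. This limit has determinant $M_+M_->0$ and trace $(M_++M_-)\cos\beta_\infty$. The condition $\operatorname{Re}\lambda\ge0$ therefore forces $\cos\beta_\infty=0$.

The limiting eigenvalues $\pm i\sqrt{M_+M_-}$ are simple. The eigenvalues of the real matrix $Q$ are thus complex conjugates, and the remainder moves them by $o(1)$. It follows that

$$2\operatorname{Re}\lambda=\operatorname{tr}Q+o(1).$$

To compute the trace, write out the $n=2$ component of Eq. (4):

$$\dot s=-2\gamma_2s+y\left[R^2-\tfrac12s(1+\bar s)\right]+\bar y\left[\tfrac12s(1+s)-Rw_3\right].$$

The term in $\bar y$ is antilinear and contributes no trace. Hence

$$\operatorname{tr}(M_\varepsilon J)=\cos\beta\,(2R^2-\operatorname{Re}s-|s|^2)-\sin\beta\,\operatorname{Im}s.$$

Also $k_2\operatorname{Im}s=\operatorname{Im}(e^{i\beta}y)\to y_0$. Therefore

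$$2\operatorname{Re}\lambda=(M_++M_-+o(1))\,k_2\cos\beta-y_0-\alpha_+-\alpha_-+o(1).\tag{S8}$$

The right side is eventually negative, which is a contradiction.

**(c)** Let $K=k_2\cos\beta$ range over a compact interval containing $K_H$ in its interior. The argument above shows that any root with $\operatorname{Re}\lambda\ge0$ has $\ell=\lambda/k_2$ close to $\pm i\sqrt{M_+M_-}$.

Near these two points, Eq. (S7) is equivalent to

$$\det\left(\ell I-M_\varepsilon J+\varepsilon N_\varepsilon+O(\varepsilon^2)\right)=0.$$

The resolvent bound holds in a sector that extends beyond the imaginary axis. The remainder is therefore analytic in $\ell$, and it is $O(\varepsilon^2)$ together with its $K$-derivative.

The implicit function theorem gives exactly one simple root near each point. These roots satisfy

$$2\operatorname{Re}\lambda=(M_++M_-)(K-K_H)+O(\varepsilon),$$

with an error that is $O(\varepsilon)$ in $C^1$ as a function of $K$.

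A single simple pair thus crosses the imaginary axis transversally, while the rest of the spectrum stays in the open left half-plane. The Hopf theorem for semilinear parabolic equations [18] now gives a branch of periodic solutions of Eq. (4). ∎

### S3. Proof of Theorem 4(c)

**Large-field expansion.** Fix $0<\delta<1$. We first show that, uniformly for $|\Omega|\le\delta a$ as $a\to\infty$,

$$y=\sqrt{a^2-\Omega^2}+i\Omega+O(1),\qquad\operatorname{Im}T=\frac{D\gamma_1\Omega}{(a^2-\Omega^2)^{3/2}}+O(a^{-3}).\tag{S9}$$

This is a Debye-type expansion. We justify it directly, because the order $\mu$ is complex.

On the interval $(1+\delta)x/2\le t\le x$, define

$$S=\sqrt{t^2+\mu^2},\qquad U_0=-\frac{t^2}{2S^2},\qquad U=S+U_0-\frac{tU_0'+U_0^2}{2S}.$$

For large $x$, we have $\operatorname{Re}U\ge cx$ with some $c>0$, and

$$tU'+U^2=S^2+O(1/x).$$

By the Riccati equation, the error $e=u-U$ satisfies

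$$te'=-(u+U)e+O(1/x).$$

Here $\operatorname{Re}u>0$, and $e=O(x)$ at the left endpoint by Eq. (6). Gronwall's inequality gives $e(x)=O(x^{-2})$.

The first formula in Eq. (S9) follows. For the second, evaluate at $t=x$:

$$x^2T=u^2-\mu^2=x^2-\frac{x^2}S+\frac{x^2\mu^2}{S^4}+O(1/x).$$

Since $\operatorname{Im}\mu^2=2\sigma\tau=O(x)$, the third term has imaginary part $O(1/x)$. The second term gives the stated leading behavior.

**Lower bound.** Put $a_*=\sqrt{k_2k_{1c}}$. Consider any family of lagging waves with $k_2\to\infty$ and $k_1+k_2\le2a_*+O(1)$.

Equation (16) forces $|y|/a_*\to1$ and $\varphi\to-\beta$. It follows that

$$s=1+\frac{e^{i\beta}y-k_1-k_2}{k_2}\to1.$$

Equations (5)–(7) then give $R\to1$, $a/a_*\to1$ and $\Omega/a\to-\sin\beta$. Thus Eq. (S9) applies, and

$$k_2\operatorname{Im}s\to-\frac{D\gamma_1\sin\beta}{k_{1c}\cos^3\beta}=-\frac{D\sin\beta}{2\cos^2\beta}.$$

By Eq. (15),

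$$\frac{\cos\beta}{\cos\varphi}=1+\frac1{a_*}\left(\frac{D\sin^2\beta}{2\cos^3\beta}+o(1)\right).$$

Substituting into Eq. (16) gives

$$k_1+k_2=|y|+\frac{a_*^2}{|y|}+\frac{D\sin^2\beta}{\cos^3\beta}+o(1).\tag{S10}$$

Since $|y|+a_*^2/|y|\ge2a_*$, this bounds $k_1^b$ from below.

**Upper bound.** Take $a=a_*$, and let $\Omega/a_*$ vary over a small fixed interval around $-\sin\beta$. By Eq. (S9), $k_2\operatorname{Im}s=O(1)$ on this interval, whereas

$$\operatorname{Im}(e^{i\beta}y)=a_*\sin\left(\beta+\arcsin(\Omega/a_*)\right)+O(1).$$

The difference of these two quantities changes sign, so it vanishes at some $\Omega$. Equation (9) then gives a lagging wave.

This wave has $|y|=a_*+O(1)$ and $\varphi=-\beta+O(1/a_*)$. By Eq. (16), it satisfies $k_1+k_2=2a_*+O(1)$, so Eq. (S10) applies. In addition, $|y|+a_*^2/|y|=2a_*+o(1)$.

The two bounds together give

$$k_1^b=k_1^{\rm OA}+\frac{D\sin^2\beta}{\cos^3\beta}+o(1),$$

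which is Eq. (14). ∎
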